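\documentclass[12pt]{amsart}
\usepackage{amscd,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corol}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\fp}{\times_{\PP}}
\newcommand{\lten}{\overset{L}{\otimes}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sExt}{\mathcal{E}xt}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}

\begin{document}
\pagestyle{plain}
\title{FOURIER-MUKAI INVERSION ON ELLIPTIC K3 SURFACES\\
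VIA TWO EXACT SEQUENCES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14F08, 14J27, 14J28}
\keywords{Relative Fourier-Mukai transform, elliptic K3 surfaces,
Poincar\'e sheaf}

\begin{abstract}
We give a short proof of the inversion theorem of Bartocci, Bruzzo,
Hern\'andez Ruip\'erez and Mu\~noz Porras for the relative Fourier-Mukai
transform on an elliptic K3 surface with a section. The singular fibres are
arbitrary, and the inverse is obtained together with its kernel.

The simplification consists in reducing the theorem to the nonvanishing of one
complex number. This number can be read off a single smooth fibre, where it is
nonzero because no elliptic function has just one simple pole.
\end{abstract}
\maketitle

\section{Introduction}

Strominger, Yau and Zaslow \cite{SYZ} proposed that the mirror of a Calabi-Yau
manifold is obtained by dualizing a torus fibration. For an elliptic K3 surface
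$p\colon X\to\PP$ with a section, Bartocci, Bruzzo, Hern\'andez Ruip\'erez and
Mu\~noz Porras \cite{BBHM} realized this duality by a functor $\bT$ whose
kernel is a relative Poincar\'e sheaf $\Pc$. Their main theorem
\cite[Theorem 3.2]{BBHM} says that the functor $\widehat\bT$ defined by the
dual sheaf $\Pc^*$ inverts $\bT$ up to a shift:
$$\widehat\bT\circ\bT\simeq[-1],\qquad \bT\circ\widehat\bT\simeq[-1]$$
on the bounded above derived categories of coherent sheaves. In this paper we
prove this theorem by a direct computation.

For a smooth elliptic curve the result is due to Mukai \cite{Muk1}. The
difficulty lies in the singular fibres, where $\Pc$ is not locally free, and it
has been met in several ways. In \cite{BBHM} one computes the cohomology of
tensor products of torsion-free sheaves on every fibre and then argues by base
change. Bridgeland \cite{Br} constructs equivalences for elliptic surfaces by
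means of the Bondal-Orlov criterion. Burban and Kreu{\ss}ler \cite{BK}, for
integral fibres, and Hern\'andez Ruip\'erez, L\'opez Mart\'\i n and Sancho de
Salas \cite{HLS1,HLS2}, for general ones, reduce the problem to the individual
fibres. There one applies either the theorem of Seidel and Thomas on spherical
twists \cite{ST} or a Bondal-Orlov criterion for singular schemes (see
\cite{GL} for recent work on algebraic spaces). Perhaps the quickest route is
to check by relative duality that $p^*$ is a spherical functor, to recognize
$\bT$ as its twist up to line bundles and a shift, and to quote the theorem of
Rouquier, Anno and Logvinenko that such twists are invertible \cite{AL}. The
work is then done by that theorem, of which short proofs were given by
Addington \cite{Add}, with spanning classes, and by Meachan \cite{Mea}, with
units, counits and the octahedral axiom. One must still identify the kernel of
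the inverse with the sheaf $\Pc^*$.

Our proof uses no criterion for equivalence, no adjoint of $\bT$, no relative
duality and no study of torsion-free sheaves on singular curves. Up to line
bundles, $\Pc$ is the ideal $\I$ of the diagonal in $X\fp X$. Since $X\fp X$ is
a divisor in $X\times X$, the Koszul complex shows that $\I^*/\cO$ is the line
bundle $p^*\cO_{\PP}(-2)$ on the diagonal. The direct images of $\I^*$ are then
governed by a connecting map from this line bundle \emph{to itself}. Such a map
is a constant, so that it is invertible everywhere as soon as it is nonzero at
one point of one smooth fibre. After this, a single exact triangle gives the
convolution of $\I$ and $\I^*$.

The reduction to a convolution is Mukai's method, also followed in
\cite{BBHM}. The cancellation in the last triangle is a concrete form of the
one by which a twist and its dual twist are shown to be inverse in
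\cite{ST,Mea}. What we add is the reduction to a constant, which makes that
cancellation visible without the general theory.

Section 2 contains the computation of the convolution, and Section 3 deduces
the inversion theorem. In Section 4 we recover the isometry which is
interpreted in \cite{BBHM} as an infinitesimal mirror map. The Appendix, on
which nothing else depends, proves the universal property of $\Pc$. No result
of \cite{BBHM} is used.

\section{The Poincar\'e sheaf and its dual}

Let $X$ be a complex projective K3 surface and $p\colon X\to\PP$ an elliptic
fibration with a section $e$, whose image we call $H$. The morphism $p$ is
flat; its fibres $X_t$ may be reducible or nonreduced. On any scheme over $\PP$
we write $F(n)$ for the tensor product of $F$ with the pullback of
$\cO_{\PP}(n)$. We recall that
\begin{equation}\label{e:hodge}
p_*\cO_X=\cO_{\PP},\qquad R^1p_*\cO_X\simeq\cO_{\PP}(-2).
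\end{equation}
Indeed, as $H^1(X,\cO_X)=0$, the sequence
$0\to\cO_X(-1)\to\cO_X\to\cO_{X_t}\to0$ shows that $h^0(\cO_{X_t})$ and
$\chi(\cO_{X_t})$ do not depend on $t$. So
$h^0(\cO_{X_t})=h^1(\cO_{X_t})=1$ for all $t$. By Grauert's theorem
$p_*\cO_X=\cO_{\PP}$ and $R^1p_*\cO_X\simeq\cO_{\PP}(n)$ for some $n$, and
$2=\chi(\cO_X)=1-(n+1)$ gives $n=-2$.

\smallskip
{\it The Poincar\'e sheaf.} Let $Y=X\fp X$, with first and second projections
$\pi$ and $\hat\pi$. Let $\delta\colon X\to Y$ be the diagonal, $\Delta$ its
image, and $\I$ the ideal of $\Delta$. Our first exact sequence is
\begin{equation}\label{e:first}
0\to\I\to\cO_Y\to\cO_\Delta\to0 .
\end{equation}
We set $\I^*=\sHom_Y(\I,\cO_Y)$ and denote by $s$ the global section of $\I^*$
given by the inclusion $\I\subset\cO_Y$. Both $\I$ and $\I^*$ are invariant
under the exchange of the two factors.

In \cite[Section 2]{BBHM} the dual fibration $\widehat X$ is identified with
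$X$, and the Poincar\'e sheaf with
\begin{equation}\label{e:poin}
\Pc=\I\otimes\pi^*\cO_X(H)\otimes\hat\pi^*\cL ,
\end{equation}
where the line bundle $\cL$ is chosen to make $\Pc$ trivial on $H\fp X$. Since
$H^2=-2$, this means $\cL=\cO_X(H)\otimes\cO_X(2)$. We take $\widehat X=X$ and
\eqref{e:poin} as definitions; they make sense whatever the singular fibres
are. Their modular meaning is discussed in the Appendix.

\smallskip
{\it Convolution of kernels.} We write $D^-$ for the bounded above derived
category of coherent sheaves. An object $K$ of $D^-(Y)$ defines the functor
$$\Phi_K\colon D^-(X)\to D^-(X),\qquad
\Phi_K(F)=R\hat\pi_*(\pi^*F\lten K),$$
which commutes with the twists $F\mapsto F(n)$. Let
$\pi_{ij}\colon X\fp X\fp X\to Y$ be the projections, all of which are flat.
The projection formula and flat base change \cite[II.5.6, II.5.12]{RD} give the
usual composition rule (cf.~\cite{Muk1})
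\begin{equation}\label{e:comp}
\Phi_{K'}\circ\Phi_K\simeq\Phi_{K\star K'},\qquad
K\star K'=R\pi_{13*}(\pi_{12}^*K\lten\pi_{23}^*K').
\end{equation}

\begin{thm}\label{conv}
In $D^-(Y)$ one has
$\I\star\I^*\simeq\delta_*\cO_X(-2)[-1]\simeq\I^*\star\I$.
\end{thm}

The proof rests on two lemmas. The first provides our second exact sequence.

\begin{lemma}\label{dual}
There is an exact sequence
\begin{equation}\label{e:second}
0\to\cO_Y\xrightarrow{\ s\ }\I^*\to\delta_*\cO_X(-2)\to0 .
\end{equation}
\end{lemma}

\begin{proof}
The scheme $Y$ is the inverse image in $W=X\times X$ of the diagonal of
$\PP\times\PP$. It is therefore a Cartier divisor, with ideal
$\N\simeq\cO_X(-1)\boxtimes\cO_X(-1)$. The resolution $\N\to\cO_W$ of $\cO_Y$
gives $R\sHom_W(\cO_Y,\N)\simeq\cO_Y[-1]$, so that by change of rings (Rees'
lemma)
$$\sExt^i_Y(\cO_\Delta,\cO_Y)\simeq\sExt^{i+1}_W(\cO_\Delta,\N).$$
Now $\Delta$ is smooth of codimension two in the smooth variety $W$, with
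normal bundle $T_X$. By the Koszul resolution \cite[III.7.2]{RD} the right-hand
side vanishes for $i\ne1$, and for $i=1$ it is
$\delta_*(\Lambda^2T_X\otimes\N|_\Delta)$. This is $\delta_*\cO_X(-2)$, because
$\Lambda^2T_X$ is trivial. It remains to apply $\sHom_Y(-,\cO_Y)$ to
\eqref{e:first}.
\end{proof}

\begin{lemma}\label{push}
The morphism $\cO_X\to R\hat\pi_*\I^*$ defined by $s$ is an isomorphism.
\end{lemma}

\begin{proof}
By flat base change $R^i\hat\pi_*\cO_Y\simeq p^*R^ip_*\cO_X$. In view of
\eqref{e:hodge}, the long exact sequence of direct images of \eqref{e:second}
is
$$0\to\cO_X\xrightarrow{\ s\ }\hat\pi_*\I^*\to\cO_X(-2)
\xrightarrow{\ \partial\ }\cO_X(-2)\to R^1\hat\pi_*\I^*\to0 ,$$
and all further terms vanish. We must show that $\partial$ is invertible. Being
an endomorphism of a line bundle on a projective variety, $\partial$ is a
constant, so it is enough to exclude $\partial=0$.

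Suppose that $\partial=0$, and let $x$ be a point of a smooth fibre $E$. On a
small neighbourhood $V$ of $x$, a generator of $\cO_X(-2)$ lifts to a section
of $\I^*$ over $\hat\pi^{-1}(V)$. We may assume that $\hat\pi$ is smooth over
$V$. Then $\Delta$ is a Cartier divisor in $\hat\pi^{-1}(V)$, and there
\eqref{e:second} reads $0\to\cO\to\cO(\Delta)\to\cO_\Delta(\Delta)\to0$. The
lift thus restricts on $\hat\pi^{-1}(x)=E$ to a rational function with a simple
pole at $x$ and no other pole. Such a function is an isomorphism $E\to\PP$,
which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conv}]
Let $j\colon Y\to X\fp X\fp X$ be the closed immersion $j(x,z)=(x,x,z)$. Then
$\pi_{12}^*\cO_\Delta=j_*\cO_Y$ and $\pi_{23}j=\pi_{13}j=\mathrm{id}_Y$, so the
projection formula gives
$$\pi_{12}^*\cO_\Delta\lten\pi_{23}^*\I^*\simeq
j_*Lj^*\pi_{23}^*\I^*\simeq j_*\I^* .$$
Convolving \eqref{e:first} with $\I^*$ we therefore obtain an exact triangle
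$$\I\star\I^*\to R\pi_{13*}\pi_{23}^*\I^*\xrightarrow{\ \rho\ }\I^*
\to\I\star\I^*[1],$$
where $\rho$ is restriction along $j$. By flat base change the second term is
$\hat\pi^*R\hat\pi_*\I^*$. By Lemma \ref{push} this is the sheaf $\cO_Y$,
generated by the section $\pi_{23}^*s$. Since
$\rho(\pi_{23}^*s)=j^*\pi_{23}^*s=s$, the morphism $\rho$ is the first arrow of
\eqref{e:second}. Its cone is $\delta_*\cO_X(-2)$, whence
$\I\star\I^*\simeq\delta_*\cO_X(-2)[-1]$.

As $\I$ and $\I^*$ are symmetric, exchanging the two factors of $Y$ turns
$\I\star\I^*$ into $\I^*\star\I$. It leaves $\delta_*\cO_X(-2)$ unchanged, and
this gives the other isomorphism.
\end{proof}

\section{The inversion theorem}

The functors of \cite{BBHM} are
$$\bT(F)=R\hat\pi_*\bigl(\pi^*F(1)\lten\Pc\bigr),\qquad
\widehat\bT(G)=R\pi_*\bigl(\hat\pi^*G(1)\lten\Pc^*\bigr),$$
where $\Pc^*=\sHom_Y(\Pc,\cO_Y)$.

\begin{thm}[{\cite[Theorem 3.2]{BBHM}}]\label{main}
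There are isomorphisms
$$\widehat\bT(\bT(F))\simeq F[-1],\qquad \bT(\widehat\bT(G))\simeq G[-1],$$
functorial in $F\in D^-(X)$ and $G\in D^-(\widehat X)$. In particular $\bT$ is
an equivalence of triangulated categories.
\end{thm}

\begin{proof}
By \eqref{e:poin}, the projection formula and the symmetry of $\I^*$,
\begin{align*}
\bT(F)&\simeq\cL\otimes\Phi_{\I}(F\otimes\cO_X(H))(1),\\
\widehat\bT(G)&\simeq\cO_X(-H)\otimes\Phi_{\I^*}(G\otimes\cL^{-1})(1).
\end{align*}
By \eqref{e:comp} and Theorem \ref{conv}, both $\Phi_{\I^*}\circ\Phi_{\I}$ and
$\Phi_{\I}\circ\Phi_{\I^*}$ are isomorphic to the functor $F\mapsto F(-2)[-1]$.
In either composition of $\bT$ and $\widehat\bT$ the line bundles $\cL$ and
$\cO_X(H)$ cancel with their inverses, and the two twists by $\cO_X(1)$ cancel
the twist by $\cO_X(-2)$.
\end{proof}

The fibrewise T-duality between sheaves on the fibres and points follows.

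\begin{corol}
The functors $\bT$ and $\widehat\bT$ restrict to equivalences of the bounded
derived categories. If $x\in X_t$, then $\bT$ sends the restriction of $\Pc^*$
to $\hat\pi^{-1}(x)=X_t$, regarded as a sheaf on $X$, to the shifted skyscraper
sheaf $\kappa(x)[-1]$. When $x$ is a smooth point of $X_t$, this restriction is
$\cO_{X_t}(x-e(t))$.
\end{corol}

\begin{proof}
By \eqref{e:first} and \eqref{e:second}, the sheaves $\Pc$ and $\Pc^*$ are flat
over both factors. Hence both functors preserve boundedness, and
$\widehat\bT(\kappa(x))$ is the restriction in question. Now apply Theorem
\ref{main}. For the last claim, $\I^*=\cO(\Delta)$ near $\hat\pi^{-1}(x)$.
\end{proof}

\section{The induced map in cohomology}

Let $\mu$ and $w$ be the classes of a fibre and of a point, so that
$\sqrt{\td X}=1+w$. Let $U\subset H^2(X,\Q)$ be the span of $H$ and $\mu$.
Following Mukai \cite{Muk2}, we regard $\Pc(1)$ as a sheaf on $W=X\times X$ and
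attach to $\bT$ the endomorphism
$$\f(\alpha)=\mathrm{pr}_{2*}\bigl(\mathrm{pr}_1^*\alpha\cdot
\ch(\Pc(1))\sqrt{\td W}\,\bigr)$$
of $H^\bullet(X,\Q)$. This is the map of \cite[Section 4]{BBHM}, written on $W$
instead of the singular variety $Y$.

\begin{prop}\label{coh}
One has $\f(\alpha)=-\alpha$ for all $\alpha\in H^2(X,\Q)$ orthogonal to $U$,
and\footnote{The value of $\f(1)$ printed in \cite[Lemma 4.1]{BBHM} has an
extra term $w$. The value given here is the one that agrees with the formulae
for Chern characters at the end of that section.}
$$\f(1)=-H-\mu,\qquad \f(H)=1+w,\qquad \f(\mu)=-w,\qquad \f(w)=\mu .$$
\end{prop}

\begin{proof}
By \eqref{e:first}, the class of $\I$ in the Grothendieck group of $W$ is
$[\cO_W]-[\cO_X(-1)\boxtimes\cO_X(-1)]-[\cO_\Delta]$. Let $\beta=r+D+cw$, with
$D\in H^2(X,\Q)$, and let $d=D\cdot\mu$. The three kernels send $\beta$ to
$(r+c)(1+w)$, to $(r+c-d)(1-\mu+w)$ and to $\beta$, respectively. So $\I$ acts
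by
$$g(\beta)=d(1+w)+(r+c-d)\mu-\beta ,$$
and by \eqref{e:poin} we have
$\f(\alpha)=\exp(H+2\mu)\,g\bigl(\exp(H+\mu)\,\alpha\bigr)$. The formulae
follow on substituting $H^2=-2w$, $H\mu=w$ and $\mu^2=0$.
\end{proof}

By the Hodge index theorem, $H^{1,1}(X,\C)/(\Pic(X)\otimes\C)$ is identified
with the orthogonal complement of $\Pic(X)$ in $H^{1,1}(X,\C)$. This complement
is orthogonal to $U$, and so we obtain \cite[Proposition 5.1]{BBHM} in an
explicit form.

\begin{corol}
The inverse of $\f$ induces an isometry
$$\psi\colon\frac{H^{1,1}(\widehat X,\C)}{\Pic(\widehat X)\otimes\C}\to
\frac{H^{1,1}(X,\C)}{\Pic(X)\otimes\C},$$
which under the identification $\widehat X=X$ is multiplication by $-1$. \qed
\end{corol}

\section{Appendix}

Let $B\subset\PP$ be the open set over which the fibres of $p$ are integral. We
check that over $B$ the pair $(X,\Pc)$ is the compactified relative Jacobian.
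This is a result of Altman and Kleiman \cite[Example 8.9]{AK}; here we derive
it from Lemmas \ref{dual} and \ref{push}.

Let $S$ be a scheme of finite type over $B$, and let $q\colon X_S\to S$ be the
base change of $p$. Morphisms $S\to X$ over $\PP$ correspond to sections
$\sigma$ of $q$, and the corresponding pullback of $\I$ is the ideal
$\I_\sigma$ of $\sigma(S)$. After a twist by $\cO_X(-H)$, the universal
property of $\Pc$ is therefore the following statement.

\begin{prop}
Let $\F$ be a coherent sheaf on $X_S$, flat over $S$, whose restrictions to the
fibres are torsion-free of rank one with $\chi=-1$. There is a unique section
$\sigma$ of $q$ such that $\F$ is isomorphic to $\I_\sigma$ up to the pullback
of a line bundle on $S$.
\end{prop}

\begin{proof}
Let $C$ be a closed fibre of $q$. A nonzero section of a torsion-free sheaf of
rank one on $C$ embeds $\cO_C$ in that sheaf with a cokernel of length $\chi$.
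Hence $H^0(\F|_C)=0$ and $h^1(\F|_C)=1$, and $R^1q_*\F$ is a line bundle.

The terms of \eqref{e:second} are flat over the first factor, so the sequence
stays exact when pulled back to $X_S\times_SX_S$ and tensored with $\pi^*\F$.
Its direct images under $\hat\pi$ give a connecting map
$$\partial_\F\colon\F(-2)\to q^*R^1q_*\F ,$$
which is natural in $\F$ and commutes with base change. Let $Z\subset X_S$ be
the subscheme whose ideal is the image of $\F(-2)\otimes(q^*R^1q_*\F)^{-1}$. It
does not change when $\F$ is twisted by a line bundle from $S$.

At a smooth point $x$ of $C$, the map $\partial_\F$ is the connecting map of
the inclusion $\F|_C\subset\F|_C\otimes\cO_C(x)$. It vanishes only if the
latter sheaf has a nonzero section, that is, only if $\F|_C\simeq\cO_C(-x)$.
This holds for at most one $x$, since $C\not\simeq\PP$. Thus $\partial_\F$ is
nonzero, hence injective, on every closed fibre. By the local criterion of
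flatness $\partial_\F$ is injective and $Z$ is flat over $S$. The fibres of $Z$
have length $\chi(\cO_C)-\chi(\F|_C)=1$, so $Z$ is the image of a section. This
proves existence.

For uniqueness it is enough to see that $Z=\sigma(S)$ when $\F=\I_\sigma$. The
inclusion $\I_\sigma\subset\cO_{X_S}$ induces an isomorphism on $R^1q_*$, and
$\partial_{\cO_{X_S}}$ is invertible by Lemma \ref{push}. By naturality,
$\partial_{\I_\sigma}$ is identified with the inclusion
$\I_\sigma(-2)\subset\cO_{X_S}(-2)$, as required.
\end{proof}

\begin{remark}
Near a reducible fibre, no separated scheme represents all torsion-free sheaves
of rank one and degree zero. Indeed, if $C$ is a component of such a fibre, the
families $\cO_X$ and $\cO_X(C)$ agree away from that fibre, but differ on it
because $C^2=-2$. There $\widehat X$ and $\Pc$ have to be understood through
the explicit formula \eqref{e:poin}. Theorem \ref{main} holds with this
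definition for all types of singular fibres.
\end{remark}

\end{document}
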